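\documentclass[leqno,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{Sharp decay rates for dispersive electromagnetic waves with long memory in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Maxwell's equations in a bounded domain filled with a passive medium whose losses at frequency $\omega$ are at least of order $|\omega|^{-m}$. For homogeneous isotropic media with exponentially fading memory, Nicaise and Pignotti obtained the decay rate $t^{-1/m}$. We extend it to heterogeneous anisotropic media with algebraically fading memory and prove a matching lower bound. For scalar kernels with derivative $O(t^{-p})$, $p>1$, we show that the best decay exponent is $\min\{p,\,1/m,\,(2p-1)/(3m)\}$. The examples include the exact exponents for Cole--Cole media.
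\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with Lipschitz boundary $\Gamma$. We consider the system
\begin{equation}\label{max}
D_t-\curl H=0,\qquad B_t+\curl E=0\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
in which the flux densities depend on the past of the fields through
\begin{equation}\label{law}
\begin{aligned}
D(x,t)&=\varepsilon(x)E(x,t)+\int_0^t\nu_E(t-s,x)E(x,s)\,ds,\\
B(x,t)&=\mu(x)H(x,t)+\int_0^t\nu_H(t-s,x)H(x,s)\,ds.
\end{aligned}
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{bc}
E\times\mathbf n=0\ \text{ on }\Gamma,\qquad (E,H)(\cdot,0)=(E_0,H_0).
\end{equation}

Our starting point is the work of Nicaise and Pignotti \cite{NP}. They take $\Omega$ simply connected with connected boundary, $\varepsilon$ and $\mu$ constant, and real $C^2$ kernels, independent of $x$, whose first two derivatives decay exponentially. The medium is passive, and its losses are bounded below by a multiple of $|\omega|^{-m}$ at high frequency. They prove that divergence-free fields decay exponentially if $m=0$, and like $t^{-1/m}$ for data in the domain of the Maxwell operator if $m>0$. The proof applies semigroup criteria, notably that of Borichev and Tomilov \cite{BT}, in an exponentially weighted space of histories.

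Laws given by ordinary differential equations were treated earlier in \cite{N12}. For generalized Lorentz media with constant coefficients, optimal rates are due to Cassier, Joly and Rosas Mart\'inez \cite{CJR1,CJR2}. Exponential stability for heterogeneous laws that extend holomorphically across the imaginary axis is proved in \cite{DIW}. For more slowly fading memory, decay without a rate is obtained in \cite{FS}, and algebraic rates are known under sign or monotonicity conditions on the kernels \cite{MNV,Pruss}. An energy balance for anisotropic Cole--Cole media is given in \cite{Lobos}. We know of no sharp rates for general passive kernels with algebraic tails.

Here $\Omega$ has arbitrary topology, and $\varepsilon,\mu\in L^\infty(\Omega;\R^{3\times3})$ are symmetric and uniformly positive definite. The kernels belong, for some $p>1$, to the class $K_p$ of all $\nu\in C^1((0,\infty);L^\infty(\Omega;\R^{3\times3}))$ with
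\begin{equation}\label{Kp}
\int_0^1t\|\nu'(t)\|\,dt<\infty,\qquad \sup_{t\ge1}\,t^{p}\|\nu'(t)\|<\infty .
\end{equation}
They may oscillate and may be unbounded at $t=0$. We call the medium \emph{regular} if $\nu_E'$ and $\nu_H'$ are integrable near $0$. We call it \emph{scalar} if $\nu_E=\theta_E(t)\varepsilon(x)$ and $\nu_H=\theta_H(t)\mu(x)$ with real functions $\theta_E,\theta_H$. The media of \cite{NP} are regular and scalar, and their kernels lie in every $K_p$.

We prove two main results. The first concerns heterogeneous anisotropic media with $p>2$ (Theorem~\ref{t:general}). If the kernels approach their limits like $t^{-q}$, $1<q\le p$, then the fields decay like $t^{-\min\{q,1/m\}}$. The rate $t^{-1/m}$ is also a lower bound, at all times $t\ge1$, whenever the losses are $O(|\omega|^{-m})$ (Theorem~\ref{t:lower}).

The second result (Theorem~\ref{t:exact}) is that, for every $p>1$, the best decay exponent for regular scalar media is
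\begin{equation}\label{rpm}
r(p,m)=\min\Big\{p,\ \frac1m,\ \frac{2p-1}{3m}\Big\},\qquad r(p,0)=p .
\end{equation}
Thus the rate $t^{-1/m}$ of \cite{NP} holds in the whole class if $p>2$ and $p\ge1/m$, and fails for some media if $p<2$ or $p<1/m$. The third entry in \eqref{rpm} is caused by echoes: the medium can absorb a wave of frequency $\kappa$ and return a fixed fraction of it at a time of order $\kappa^{3m/(2p-1)}$. At $p=2$ our upper bound loses an arbitrarily small power of $t$, and we do not treat non-scalar media with $p\le2$.

Section~\ref{s:wp} constructs the solution operators, and Section~\ref{s:res} studies their Laplace transform on the imaginary axis. Upper bounds are proved in Section~\ref{s:stab} and lower bounds in Section~\ref{s:opt}. Section~\ref{s:ex} contains examples, and an appendix collects elementary facts on the kernels.

We use the following notation. Functions on $(0,\infty)$ are extended by zero. The Laplace transform is $\cL$, the Fourier transform is $\hat f(\omega)=\int e^{-i\omega t}f(t)\,dt$, and $\check f$ is the inverse Fourier transform. We write $\|f\|_1,\|f\|_2$ for Lebesgue norms on $\R$, and
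\[
f^\sharp(t)=\sup_{|s|\ge t}\|f(s)\|\qquad(t>0).
\]
For a bounded operator $L$, $\Re L=(L+L^*)/2$ and $\Im L=(L-L^*)/(2i)$. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ a two-sided one.

\section{Well-posedness and boundedness}\label{s:wp}

Equip $\cH=L^2(\Omega)^3\times L^2(\Omega)^3$ with the inner product
\[
((E,H),(E',H'))=\int_\Omega(\varepsilon E\cdot\bar E'+\mu H\cdot\bar H')\,dx,
\]
and abbreviate $\|(E,0)\|$ and $\|(0,H)\|$ to $\|E\|$ and $\|H\|$. The operator
\[
\cA(E,H)=(-\varepsilon^{-1}\curl H,\ \mu^{-1}\curl E),\qquad \cD(\cA)=H_0(\curl,\Omega)\times H(\curl,\Omega),
\]
is skew-adjoint. Put $\cH_0=(\ker\cA)^\perp$. In the setting of \cite{NP}, this is the space of divergence-free fields with $H\cdot\mathbf n=0$ used there, see \cite{ABDG}.

The embedding $\cD(\cA)\cap\cH_0\subset\cH$ is compact \cite{Weber,Picard}. Hence $\cH_0$ is an orthogonal sum of planes with orthonormal bases $(e_n,0),(0,h_n)$, on which $\cA$ has the matrix
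\begin{equation}\label{modes}
\begin{pmatrix}0&-\kappa_n\\ \kappa_n&0\end{pmatrix},\qquad 0<\kappa_1\le\kappa_2\le\dots\to\infty .
\end{equation}

Let $\nu(t)=\diag(\varepsilon^{-1}\nu_E(t),\mu^{-1}\nu_H(t))$, acting on $\cH$, and let $\sigma=\lim_{t\to\infty}\nu(t)$. A solution of \eqref{max}--\eqref{bc} is a function $U=(E,H)\in C([0,\infty);\cH)$ whose primitive takes values in $\cD(\cA)$ and which satisfies
\begin{equation}\label{mild}
U(t)+(\nu*U)(t)+\cA\int_0^tU(s)\,ds=U_0,\qquad t\ge0 .
\end{equation}
Set
\[
Z(\lambda)=\lambda\cL\nu(\lambda),\qquad T(\lambda)=\lambda+Z(\lambda)+\cA,\qquad R(\lambda)=T(\lambda)^{-1}.
\]
By Lemma~\ref{l:Z}, $Z$ is continuous on $\{\Re\lambda\ge0\}$. The electric losses are measured by
\[
d_E(\omega)=\inf\{\Re(Z(i\omega)U,U):\ U=(E,0),\ \|U\|=1\},
\]
and $d_H$ is defined in the same way with $U=(0,H)$. \emph{Throughout the paper the medium is passive:}
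\begin{equation}\label{pass}
d_E(\omega)\ge0,\qquad d_H(\omega)\ge0\qquad(\omega\in\R).
\end{equation}

The next statement is essentially known \cite{FS,CJK}. We include a proof that covers our class of kernels.

\begin{thm}\label{t:wp}
For each $U_0\in\cH$, equation \eqref{mild} has a unique bounded solution $U(t)=S(t)U_0$. The operators $S(t)$ are contractions, $S$ and $S^*$ are strongly continuous on $[0,\infty)$, and $\cL S(\lambda)=R(\lambda)$ for $\Re\lambda>0$.
\end{thm}

\begin{proof}
Let $\Re\lambda>0$. By Lemma~\ref{l:Z}, $\Re Z(\lambda)\ge0$. So $R(\lambda)$ exists, $\|R(\lambda)\|\le1/\Re\lambda$ and $\Re R(\lambda)\ge0$. The Herglotz representation theorem and polarization give measures $\rho_{x,y}$ on $\R$ with
\begin{equation}\label{herglotz}
(R(\lambda)x,y)=\int_\R\frac{d\rho_{x,y}(\xi)}{\lambda-i\xi},\qquad \rho_{x,x}\ge0,\qquad \rho_{x,x}(\R)\le\|x\|^2 .
\end{equation}
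They are sesquilinear in $(x,y)$, since their Poisson integrals are a fixed multiple of $((\Re R(\lambda))x,y)$. For bounded Borel $g$, the Cauchy--Schwarz inequality gives
\[
\Big|\int g\,d\rho_{x,y}\Big|\le\min\big\{\|g\|_{L^2(\rho_{x,x})}\|y\|,\ \|x\|\,\|g\|_{L^2(\rho_{y,y})}\big\}.
\]
Therefore $(S(t)x,y)=\int e^{it\xi}d\rho_{x,y}(\xi)$, $t\ge0$, defines contractions with the stated continuity and with $\cL S=R$.

Apply $\lambda^{-1}(I+\cA)^{-1}$ to the identity $T(\lambda)R(\lambda)U_0=U_0$ and invert the Laplace transform. This gives
\[
\int_0^tU\,ds=(I+\cA)^{-1}\Big(U_0-U(t)-(\nu*U)(t)+\int_0^tU\,ds\Big),
\]
which is \eqref{mild}. Conversely, every bounded solution has Laplace transform $R(\lambda)U_0$.
\end{proof}

Decay for regular data will be expressed through
\[
N(t)=\sup\{\|S(t)U_0\|:\ U_0\in\cH_0\cap\cD(\cA),\ \|U_0\|_{\cD(\cA)}\le1\}.
\]

\section{The resolvent on the imaginary axis}\label{s:res}

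Our dissipation assumption is that, for some $m\ge0$,
\begin{equation}\label{diss}
d:=d_E+d_H>0\ \text{ on }\R\setminus\{0\},\qquad d(\omega)\gtrsim|\omega|^{-m}\ \text{ for }|\omega|\ge1 .
\end{equation}
In a scalar medium $\cH_0$ is invariant under all the operators above, and we put $X=\cH_0$. For other media we put $X=\cH$ and assume in addition that, for each $j\in\{E,H\}$,
\begin{align}
&\nu_j=0\quad\text{or}\quad d_j>0\ \text{ on }\R\setminus\{0\},\label{N1}\\
&\lim_{t\to\infty}\nu_j(t)=0\quad\text{or}\quad d_j(0)>0.\label{N2}
\end{align}
In this section and the next, these assumptions are in force and all operators act on $X$.

A skew-adjoint operator plus a bounded accretive one is maximal accretive. It is therefore invertible as soon as it is bounded below. The following lemma combines this fact with the equipartition argument of \cite[Section 5]{NP}.

\begin{lem}\label{l:res}
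The operator $T(i\omega)$ is invertible for $\omega\ne0$, and also for $\omega=0$ in a scalar medium. For each $a>0$,
\begin{equation}\label{res}
\|R(i\omega)\|\le C_a(1+|\omega|)^m\qquad(|\omega|\ge a).
\end{equation}
\end{lem}

\begin{proof}
Let $T(i\omega)U=F$ and $J=\diag(I,-I)$. Since $J\cA=-\cA J$, the number $(\cA U,JU)$ is real. Testing with $U$ and with $JU$ gives
\begin{gather}
d_E(\omega)\|E\|^2+d_H(\omega)\|H\|^2\le\|F\|\|U\|,\label{id1}\\
\omega(\|E\|^2-\|H\|^2)=\Im(F-Z(i\omega)U,JU).\label{id2}
\end{gather}
For large $|\omega|$ we have $\|Z(i\omega)\|\le|\omega|/2$, and so
\begin{align*}
\|U\|^2&=2\min\{\|E\|^2,\|H\|^2\}+\big|\|E\|^2-\|H\|^2\big|\\
&\le\Big(\frac2{d(\omega)}+\frac1{|\omega|}\Big)\|F\|\|U\|+\frac12\|U\|^2 .
\end{align*}
This proves \eqref{res} for large $|\omega|$. By continuity, it remains to exclude, for fixed $\omega$, unit vectors $U_n$ with $T(i\omega)U_n\to0$.

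Suppose that \eqref{N1} holds and $\omega\ne0$. By \eqref{id1}, each component of $U_n$ whose kernel is nonzero tends to $0$, and there is at least one such component. Hence $Z(i\omega)U_n\to0$, and \eqref{id2} gives $U_n\to0$, a contradiction.

In a scalar medium, compactness gives a unit vector $U\in\cH_0$ with $T(i\omega)U=0$. If $\omega\ne0$, one component vanishes by \eqref{id1}, and the equation shows that the other is curl free. If $\omega=0$, then $Z(0)=\diag(d_E(0),d_H(0))$, and \eqref{id1} gives $Z(0)U=0$. In both cases $\cA U=0$, which is impossible for a unit vector of $\cH_0$.
\end{proof}

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. If $\phi$ is the Fourier transform of a finite measure, $f_\phi$ denotes the convolution of $f$ with that measure.

In a non-scalar medium $R$ may be singular at $0$. We remove the singularity by splitting off the static fields, as in \cite{DIW,Waurick}. We then use Wiener's localization argument in its operator-valued form, cf.\ \cite{BP}.

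Let $p>2$. In a scalar medium set $q=p$. Otherwise let $q\in(1,p]$ be any number such that
\begin{equation}\label{q}
\|\nu(t)-\sigma\|\lesssim t^{-q}\qquad(t\ge1).
\end{equation}
The choice $q=p-1$ is always possible.

\begin{lem}\label{l:low}
Let $p>2$. There is $a>0$ such that, for $U_0\in\cH_0$ and $U=SU_0$,
\[
\|U_{\chi(\cdot/a)}(t)\|\lesssim(1+|t|)^{-q}\|U_0\|.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We construct operators $\tilde T(\lambda)$ such that $\tilde T(0)$ is invertible and
\begin{equation}\label{tildeT}
\tilde T(\lambda)R(\lambda)U_0=U_0\qquad(U_0\in\cH_0,\ \Re\lambda>0).
\end{equation}
In a scalar medium take $\tilde T=T$. Otherwise let $Q$ be the orthogonal projection onto $Y=\ker\cA\cap\ker\sigma$. By \eqref{N2}, each of the two diagonal blocks of $\sigma$ is zero or coercive. Since $\ker\cA$ is a product of an electric and a magnetic subspace, $Y$ reduces $\cA$ and $\sigma$. Put
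\begin{equation}\label{deftilde}
\begin{aligned}
\tilde T(\lambda)&=(\lambda^{-1}Q+I-Q)T(\lambda)\\
&=\cA+\sigma+(Q+\lambda(I-Q))\big(I+\cL(\nu-\sigma)(\lambda)\big).
\end{aligned}
\end{equation}
As $QU_0=0$, \eqref{tildeT} holds.

The operator $\tilde T(0)$ is triangular with respect to $Y\oplus Y^\perp$. Its diagonal block on $Y$ is coercive, because
\[
\lambda\,\Re(\cL(\nu-\sigma)(\lambda)y,y)=\Re(Z(\lambda)y,y)\ge0\qquad(y\in Y,\ \lambda>0).
\]
The other diagonal block is $\cA+\sigma$. Let $U_n\in Y^\perp$ be bounded with $(\cA+\sigma)U_n\to0$. Testing with $U_n$ shows that the components on which $\sigma$ is coercive tend to $0$. Hence the projection of $U_n$ onto $\ker\cA\ominus Y$ tends to $0$, and so do $\sigma U_n$ and $\cA U_n$. By \eqref{modes}, the projection onto $\cH_0$ tends to $0$ as well. So this block is bounded below, and $\tilde T(0)$ is invertible.

\emph{Step 2.} We have
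\[
\chi(\omega)\tilde T(0)^{-1}\big(\tilde T(i\omega)-\tilde T(0)\big)=\hat f(\omega),\qquad \|f(t)\|\lesssim(1+|t|)^{-q},\qquad\int f=0 .
\]
In the non-scalar case this follows from \eqref{q}, \eqref{deftilde} and \eqref{conv}. In the scalar case it follows from \eqref{Kp}, since \eqref{Zformula} gives
\[
f(t)=T(0)^{-1}\Big(\check\chi'(t)+\int_0^\infty(\check\chi(t-s)-\check\chi(t))\nu'(s)\,ds\Big).
\]
Let $g=f_{\chi(\cdot/(2a))}$. As $\int f=0$,
\[
\|g\|_1\le\int\|f(s)\|\,\|\check\chi(\cdot-2as)-\check\chi\|_1\,ds\longrightarrow0\qquad(a\to0).
\]
Fix $a\le1/2$ with $\|g\|_1\le1/2$. By \eqref{conv}, $\|g^{*n}(t)\|\lesssim n^{q+1}2^{-n}(1+|t|)^{-q}$ for $n\ge1$. For $|\omega|\le2a$ we have $\tilde T(i\omega)^{-1}=\sum_{n\ge0}(-\hat g(\omega))^n\tilde T(0)^{-1}$. Hence $\chi(\omega/a)\tilde T(i\omega)^{-1}$ is the Fourier transform of a function that is $O((1+|t|)^{-q})$. Letting $\Re\lambda\to0$ in \eqref{tildeT} shows that $\chi(\omega/a)\tilde T(i\omega)^{-1}U_0$ is the Fourier transform of $U_{\chi(\cdot/a)}$.
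\end{proof}

\section{Stability results}\label{s:stab}

\subsection{General media with $p>2$}

For $0<a<b<\infty$ let $\phi_{a,b}=\chi(\cdot/b)-\chi(\cdot/a)$ and $M=(1+b)^m$. If $m=0$ we also allow $b=\infty$, with $\phi_{a,\infty}=1-\chi(\cdot/a)$ and $M=1$.

The first step of the next proof adapts the use of Plancherel's theorem in \cite{BT}. The second step takes the place of the semigroup law, which $S$ does not obey.

\begin{lem}\label{l:high}
Let $p>2$, $\phi=\phi_{a,b}$ and $n\in\mathbb N$. With constants independent of $b$,
\begin{equation}\label{high}
\|S_\phi\|_1\lesssim M,\qquad S_\phi^\sharp(t)\lesssim\min\{1,\ (M/t)^n+M^2t^{-p}\}\quad(t>0).
\end{equation}
\end{lem}

\begin{proof}
Contractivity gives $\|S_\phi(t)\|\le2\|\check\chi\|_1$. The function $\tilde\phi=\phi_{a/2,2b}$ equals $1$ on $\supp\phi$. The Fourier transforms of $S_\phi$ and $S_{\tilde\phi}$ are $F(\omega)=\phi(\omega)R(i\omega)$ and $\tilde F(\omega)=\tilde\phi(\omega)R(i\omega)$. From $R'=-R(I+Z')R$ we get
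\begin{equation}\label{Fprime}
iF'=i\phi'\tilde F+F\,(I+Z'(i\omega))\,\tilde F .
\end{equation}

\emph{Step 1.} We use the identities
\begin{equation}\label{resid}
\begin{aligned}
R(\lambda)&=\big[I+R(\lambda)(T(\lambda')-T(\lambda))\big]R(\lambda')\\
&=R(\lambda')\big[I+(T(\lambda')-T(\lambda))R(\lambda)\big]
\end{aligned}
\end{equation}
with $\lambda=i\omega$, $\lambda'=M^{-1}+i\omega$ and $\omega\in\supp\tilde\phi$. The brackets are uniformly bounded, by \eqref{res} and the boundedness of $Z'$. Plancherel's theorem, applied to $e^{-t/M}S(t)x$ and $e^{-t/M}S(t)^*x$, yields
\[
\int_{\supp\tilde\phi}\big(\|R(i\omega)x\|^2+\|R(i\omega)^*x\|^2\big)\,d\omega\lesssim M\|x\|^2 .
\]
Let $x,y$ be unit vectors. Then $\tilde Fx$ and $F^*y$ have $L^2$ norms $O(M^{1/2})$, and their derivatives have $L^2$ norms $O(M^{3/2})$. Also $\|\phi'\|_2+\|\phi''\|_2\lesssim1$, and $Z'(i\,\cdot)$ is H\"older continuous of some order $\beta\in(0,1)$. By \eqref{Fprime} and the Cauchy--Schwarz inequality, $g=(F'x,y)$ is integrable and
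\[
\|g(\cdot+h)-g\|_1\lesssim M^2|h|+M|h|^\beta .
\]
Now $|t(S_\phi(t)x,y)|=|\check g(t)|\le\frac1{4\pi}\|g(\cdot+\pi/t)-g\|_1$. Therefore $\|S_\phi(t)\|\lesssim(M/|t|)^{1+\beta}$ for $|t|\ge M$, which gives $\|S_\phi\|_1\lesssim M$.

\emph{Step 2.} In the time domain, \eqref{Fprime} reads
\[
tS_\phi=\zeta*S_{\tilde\phi}+S_\phi*S_{\tilde\phi}-S_\phi*(t\nu')*S_{\tilde\phi},
\]
where $\zeta(t)=bt\check\chi(bt)-at\check\chi(at)$, the first term being absent if $b=\infty$. Uniformly in $b$ we have $\|\zeta\|_1\lesssim1$ and $\zeta^\sharp(t)\lesssim t^{1-p}$ for $t\ge1$. The function $t\nu'$ satisfies the same bounds. Step 1, for $\phi$ and $\tilde\phi$, and \eqref{conv} give
\[
S_\phi^\sharp(t)\lesssim\frac Mt\big(S_\phi^\sharp(t/3)+S_{\tilde\phi}^\sharp(t/3)\big)+M^2t^{-p}\qquad(t\ge3).
\]
We now prove the second bound in \eqref{high} by induction on $n$, for all pairs $(a,b)$ at once. It is trivial if $n=0$ or $t\le3M$. For $t\ge3M$ the last inequality passes from $n$ to $n+1$.
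\end{proof}

\begin{thm}\label{t:general}
Let $\nu_E,\nu_H\in K_p$ with $p>2$ satisfy \eqref{pass} and \eqref{diss}. If the medium is scalar, put $q=p$. Otherwise assume \eqref{N1}, \eqref{N2} and \eqref{q} with $1<q\le p$. Then the following hold for $t\ge1$ and $U_0\in\cH_0$.
\begin{enumerate}
\item[(i)] If $m=0$, then $\|S(t)U_0\|\lesssim t^{-q}\|U_0\|$.
\item[(ii)] If $m>0$ and the medium is regular, then $N(t)\lesssim t^{-\min\{q,1/m\}}$.
\item[(iii)] If $m=0$ and $\nu'$ decays exponentially, then $\|S(t)U_0\|\lesssim e^{-\eta t}\|U_0\|$ for some $\eta>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U=SU_0$, take $a$ from Lemma~\ref{l:low}, and assume without loss of generality that $t\ge3$.

(i) Write $U=U_{\chi(\cdot/a)}+S_{\phi_{a,\infty}}U_0$ and apply Lemmas~\ref{l:low} and~\ref{l:high} with $n\ge p$.

(ii) Let $\|U_0\|_{\cD(\cA)}\le1$. Since $U$ is bounded and is continuous at $t$,
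\[
U(t)=U_{\chi(\cdot/a)}(t)+\sum_bU_{\phi_{b/2,b}}(t),\qquad b=2a,4a,8a,\dots
\]
The function $\phi_{b/2,b}(\omega)/(i\omega)$ is the Fourier transform of $k_b(t)=k(bt)$, where $k$ is a fixed Schwartz function. Moreover
\[
i\omega R(i\omega)U_0=U_0-R(i\omega)\big(\cA+\nu(0)+\widehat{\nu'}(\omega)\big)U_0 .
\]
With $\phi=\phi_{a/2,2b}$ it follows that
\[
U_{\phi_{b/2,b}}=k_bU_0-k_b*S_\phi\,(\cA+\nu(0))U_0-k_b*S_\phi*\nu'\,U_0 .
\]
As $\|k_b\|_1\lesssim b^{-1}$ and $k_b^\sharp(t)\lesssim b^{-1}t^{-p}$, Lemma~\ref{l:high} and \eqref{conv} give
\[
\|U_{\phi_{b/2,b}}(t)\|\lesssim b^{-1}\min\{1,\ (b^m/t)^n+b^{2m}t^{-p}\}.
\]
Choose $n>1/m$. The terms with $b^m>t$ add up to $O(t^{-1/m})$, and so does $\sum_{b^m\le t}b^{-1}(b^m/t)^n$. What remains is $t^{-p}\sum_{b^m\le t}b^{2m-1}$. If $m<1/2$, this is $O(t^{-p})$. If $m\ge1/2$, it is $O(t^{2-p-1/m}\log t)$, which is $O(t^{-1/m})$ because $p>2$. Lemma~\ref{l:low} handles the low frequencies.

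(iii) Now $Z$ and $\tilde T$ extend holomorphically to a half-plane $\Re\lambda>-\delta$, on which $Z'$ is bounded. Choose $a_0>0$ such that $\tilde T(\lambda)$ is invertible for $|\lambda|\le2a_0$. By \eqref{res} and a Neumann series, there is $\eta\in(0,a_0)$ such that $R$ is holomorphic and bounded on
\[
\Sigma=\{-\eta\le\Re\lambda\le1,\ |\Im\lambda|\ge a_0\}.
\]
Together with \eqref{tildeT}, this extends $G=\cL U$ holomorphically to $\Re\lambda\ge-\eta$. For $\lambda\in\Sigma$ and $\omega=\Im\lambda$, \eqref{resid} gives
\[
|(G'(\lambda),y)|\lesssim\|R(1+i\omega)U_0\|\,\|R(1+i\omega)^*y\| .
\]
The right-hand side tends to $0$ as $|\omega|\to\infty$, and its integral is $O(\|U_0\|\|y\|)$. So the inversion integral of $-(G',y)$ can be moved to the line $\Re\lambda=-\eta$. This gives $t\|U(t)\|\lesssim e^{-\eta t}\|U_0\|$.
\end{proof}

\begin{rk}\label{r:abstract}
For the media of \cite{NP}, $q=p$ is arbitrarily large, so (ii) and (iii) contain the estimates for $(E,H)$ in \cite[Section 5]{NP}. Note also that \eqref{diss} and \eqref{N1} were used only through the conclusion of Lemma~\ref{l:res}.
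\end{rk}

\subsection{Scalar media with $1<p<2$}

For $p<2$ the function $Z$ need not be Lipschitz, and Lemma~\ref{l:high} is not available. We replace it by a quantitative inversion theorem. Estimates of inverses in weighted convolution algebras are studied in \cite{ENZ}. The exponent below depends on the extra hypothesis \eqref{weak}, which passivity will supply. The restriction $\beta<3/2$ in the proof is the one familiar from composition operators on Sobolev spaces \cite{BM}.

\begin{lem}\label{l:inv}
Let $1<p<2$ and $M\ge2$. Let $f:[0,\infty)\to\C$ be continuous with $|f(t)|\le K(1+t)^{-p}$. Suppose that $\Delta=1+\cL f$ satisfies $|\Delta|\ge1/M$ on $\Re\lambda>0$, and that
\begin{equation}\label{weak}
\big|\{\omega:\ |\Delta(h+i\omega)|<a\}\big|\le Ka\qquad(h>0,\ 0<a\le1/2).
\end{equation}
Then $1/\Delta=1+\cL g$ with
\[
|g(t)|\le C(p,K)\,\tau^p(1+t)^{-p},\qquad\tau=M^{3/(2p-1)} .
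\]
\end{lem}

\begin{proof}
Let $g$ be the continuous solution of $g+f+f*g=0$, and put $g_2=2g+g*g$. Gronwall's lemma gives $|g(t)|\le Ke^{Kt}$, so only $t\ge1$ matters. For large $\Re\lambda$ we have $\cL g=\Delta^{-1}-1$ and $\cL g_2=\Delta^{-2}-1$. Both right-hand sides belong to the Hardy space $H^2$ of the right half-plane, so $g,g_2\in L^2$ and the identities hold for $\Re\lambda>0$.

For $t\ge1$ let $z(\omega)=\Delta(t^{-1}+i\omega)$, regarded as a curve in $\R^2$. Then $z-1\in H^1(\R)$ and $\|z-1\|_2\lesssim1$.

\emph{Step 1.} We show that
\begin{equation}\label{key}
\int_\R\frac{|z'|^2}{|z|^3}\,d\omega\lesssim\tau^pt^{2-p}.
\end{equation}
Put $\beta=2-1/p\in(1,3/2)$ and $\Lambda=t^{\beta+1/2-p}$. The exponent $\beta+1/2-p$ is positive, so $|f(s)|e^{-s/t}\lesssim\Lambda s^{-\beta-1/2}$. For $W=\hat w\in H^1(\R)$ and $L>0$, Plancherel's theorem gives
\[
\Big|\int W'\cdot z'\Big|\lesssim\Lambda\int_0^\infty s^{3/2-\beta}|w(s)|\,ds\lesssim\Lambda\big(L^{2-\beta}\|W\|_2+L^{1-\beta}\|W'\|_2\big),
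\]
where we split the integral at $s=L$. Optimizing in $L$,
\begin{equation}\label{dual}
\Big|\int W'\cdot z'\Big|\lesssim\Lambda\|W\|_2^{\beta-1}\|W'\|_2^{2-\beta}.
\end{equation}
The choice $W=z-1$ shows that $\|z'\|_2^\beta\lesssim\Lambda$.

For $a>0$ let $V_a(y)=y\,(a^2+|y|^2)^{-1/2}$, $y\in\R^2$. Its Jacobian matrix is symmetric, with eigenvalues $a^2(a^2+|y|^2)^{-3/2}$ and $(a^2+|y|^2)^{-1/2}$. Hence $\Phi(a)=\int(V_a\circ z)'\cdot z'\,d\omega$ satisfies
\begin{equation}\label{Phi}
\Phi(a)\ge\int\frac{a^2|z'|^2\,d\omega}{(a^2+|z|^2)^{3/2}},\qquad\|(V_a\circ z)'\|_2^2\le\frac{\Phi(a)}a,\qquad\Phi(1)\le\|z'\|_2^2 .
\end{equation}
For $a\le1/2$ take
\[
W=(V_a-V_{2a})\circ z-(V_a-V_{2a})(1).
\]
We have $|W|\lesssim a^2|z-1|$ where $|z|\ge1/2$, and $|W|\lesssim\min\{1,a^2/|z|^2\}$ elsewhere. So \eqref{weak} gives $\|W\|_2^2\lesssim a$. From \eqref{dual} and \eqref{Phi},
\[
\Phi(a)-\Phi(2a)\le C\Lambda a^{\beta-3/2}\big(\Phi(a)+\Phi(2a)\big)^{1-\beta/2}.
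\]
If $\Phi(a)>\Phi(2a)$, division by $\Phi(a)^{1-\beta/2}$ gives
\[
\Phi(a)^{\beta/2}-\Phi(2a)^{\beta/2}\le 2C\Lambda a^{\beta-3/2},
\]
and otherwise this inequality is trivial. Since $\beta<3/2$, summation over dyadic values gives $\Phi(a)^{\beta/2}\lesssim\Lambda a^{\beta-3/2}$ for $a=2^{-j}$. Choose such an $a$ in $(1/(2M),1/M]$. Then $a\le|z|$, and by \eqref{Phi} the integral in \eqref{key} is
\[
\lesssim a^{-2}\Phi(a)\lesssim\Lambda^{2/\beta}M^{3/\beta}=t^{2-p}\tau^p .
\]

\emph{Step 2.} We show that $\|g_2\|_1\lesssim\tau^p$. On every vertical line in $\Re\lambda>0$, \eqref{weak} and $|\Delta|\ge1/M$ give $\int|\Delta^{-2}-1|^2\,d\omega\lesssim M^3$. Hence $\|g_2\|_2\lesssim M^{3/2}$ and
\[
\int_0^\tau|g_2|\lesssim M^{3/2}\tau^{1/2}=\tau^p .
\]
Next, $\cL(sg_2)=2\Delta'/\Delta^3$. By Plancherel's theorem and \eqref{key},
\[
t^2\int_t^{2t}|g_2|^2\lesssim\int\frac{|z'|^2}{|z|^6}\,d\omega\lesssim M^3\tau^pt^{2-p}.
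\]
Thus $\int_t^{2t}|g_2|\lesssim M^{3/2}t^{1/2}(\tau/t)^{p/2}$. As $p>1$, the sum over $t=\tau,2\tau,4\tau,\dots$ is $O(\tau^p)$.

\emph{Step 3.} The identity $(1/\Delta)''=2\Delta'^2/\Delta^3-\Delta''/\Delta^2$ means that
\[
\cL\big(s^2g+s^2f+g_2*(s^2f)\big)=2\Delta'^2/\Delta^3 .
\]
Invert this on the line $\Re\lambda=1/t$ and evaluate at time $t$. Since $s^2|f(s)|\le Kt^{2-p}$ for $s\le t$, Steps 1 and 2 give $t^2|g(t)|\lesssim\tau^pt^{2-p}$.
\end{proof}

In a scalar medium the planes in \eqref{modes} are invariant. For $\kappa=\kappa_n$ we denote by $S_\kappa$ and $R_\kappa$ the $2\times2$ matrices of $S$ and $R$ on the corresponding plane.

\begin{thm}\label{t:scalar}
Let the medium be regular and scalar, with kernels in $K_p$, $1<p<2$, and assume \eqref{pass} and \eqref{diss}. Then, uniformly in $\kappa=\kappa_n$,
\begin{equation}\label{modeest}
\|S_\kappa(t)\|\lesssim\min\big\{1,\ \big(\kappa^{3m/(2p-1)}/t\big)^p\big\}.
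\end{equation}
Consequently $N(t)\lesssim t^{-r(p,m)}$. If $m=0$, then $\|S(t)U_0\|\lesssim t^{-p}\|U_0\|$ for all $U_0\in\cH_0$.
\end{thm}

\begin{proof}
Let $z_j=\theta_j(0)+\cL\theta_j'$ for $j\in\{E,H\}$. These functions are bounded on $\Re\lambda\ge0$. With $P=(\lambda+1)^2+\kappa^2$ we have $R_\kappa=G/\Delta$, where
\begin{gather*}
G=\frac1P\begin{pmatrix}\lambda+z_H&\kappa\\-\kappa&\lambda+z_E\end{pmatrix},\\
\Delta=1+\frac{(\lambda+1)(z_E+z_H-2)+(z_E-1)(z_H-1)}P .
\end{gather*}
The functions $(\lambda+1)/P$ and $\kappa/P$ are the Laplace transforms of $e^{-t}\cos\kappa t$ and $e^{-t}\sin\kappa t$, and $\kappa\ge\kappa_1$. By \eqref{conv}, $G=\cL g_0$ and $\Delta=1+\cL f$, where $g_0$ and $f$ are continuous and $O((1+t)^{-p})$ uniformly in $\kappa$.

Next, $|P|\,\|G\|\ge\max\{\kappa,|\lambda+z_E|\}\gtrsim1+|\lambda|$. Hence $|\Delta-1|\lesssim\|G\|$, that is,
\begin{equation}\label{DeltaR}
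|1-1/\Delta|\lesssim\|R_\kappa\| .
\end{equation}
For $|\lambda|\ge\kappa+\sup\|Z\|+1$ we have $\|R_\kappa(\lambda)\|\le1$. Lemma~\ref{l:res} and the maximum principle on a half-disc then give $\|R_\kappa\|\lesssim\kappa^m$ on $\Re\lambda\ge0$. So $|\Delta|\ge1/M$ for some $M\ge2$ with $M\asymp\kappa^m$.

By \eqref{herglotz}, the entries of $R_\kappa$ are Cauchy transforms of measures of total variation at most $1$. Kolmogorov's weak type $(1,1)$ inequality for the Hilbert transform \cite[Chapter II]{Stein}, applied to the Poisson integrals of these measures, gives
\[
\big|\{\omega:\ \|R_\kappa(h+i\omega)\|>y\}\big|\le C/y\qquad(h,y>0)
\]
with an absolute constant. If $|\Delta|<a\le1/2$, then $|1-1/\Delta|>1/(2a)$. Thus \eqref{DeltaR} implies \eqref{weak}, uniformly in $\kappa$.

Lemma~\ref{l:inv} now applies, and $S_\kappa=g_0+g*g_0$. Together with $\|S_\kappa\|\le1$ this proves \eqref{modeest}. For $r=r(p,m)$, the right-hand side of \eqref{modeest} is at most $(\kappa^{3m/(2p-1)}/t)^r\lesssim\kappa t^{-r}$. The remaining assertions follow because the planes are orthogonal.
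\end{proof}

\section{Optimality results}\label{s:opt}

We treat the three entries of \eqref{rpm} in turn. The first lower bound holds in heterogeneous media.

\begin{thm}\label{t:lower}
Let the medium be regular and passive, with kernels in $K_p$, $p>2$. Suppose that $\|\Re Z(i\omega)\|\lesssim|\omega|^{-m}$ for $|\omega|\ge1$, where $m>0$. Then $N(t)\gtrsim t^{-1/m}$ for all $t\ge1$.
\end{thm}

\begin{proof}
We work on $\cH$.

\emph{Step 1.} There is $c>0$ such that, for all large $\Lambda$, the spectrum of $i\cA$ contains a point $\xi$ with $c\Lambda\le|\xi|\le\Lambda/c$. Indeed, suppose $0\in\Omega$, take $\varphi\in C_c^\infty(\R^3)^3$ with $\curl\varphi\ne0$, and set
\[
w_1=\Lambda^{3/2}(\varphi(\Lambda x),0),\qquad w_2=\Lambda^{3/2}(0,(\curl\varphi)(\Lambda x)).
\]
Then $\|w_j\|\lesssim1$, $\|\cA w_j\|\lesssim\Lambda$ and $(\cA w_1,w_2)=\Lambda\int|\curl\varphi|^2$. If there were no such $\xi$, the spectral theorem would give
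\[
|(\cA w_1,w_2)|\le c\Lambda\|w_1\|\|w_2\|+c\Lambda^{-1}\|\cA w_1\|\|\cA w_2\|\lesssim c\Lambda,
\]
which is false for small $c$.

\emph{Step 2.} Write $T(i\omega)=\Re Z(i\omega)+i\cB(\omega)$, where $\cB(\omega)=\omega-i\cA+\Im Z(i\omega)$ is self-adjoint. Let $C_0=\sup\|Z\|$. For large $\Lambda$, Lemma~\ref{l:Z} gives $\|Z'(i\omega)\|\le1/2$ when $|\omega-\xi|\le2C_0$.

Put $\omega_0=\xi$. Given $\omega_j$, let $s_j$ be a spectral value of $\cB(\omega_j)$ of least modulus, and put $\omega_{j+1}=\omega_j-s_j$. Then $|s_0|\le C_0$. Inductively, $\cB(\omega_{j+1})$ differs from $\cB(\omega_j)-s_j$ by a self-adjoint operator of norm at most $|s_j|/2$, so $|s_{j+1}|\le|s_j|/2$. The limit $\omega$ of the $\omega_j$ satisfies $|\omega-\xi|\le2C_0$, and $\cB(\omega)$ is not invertible. Hence there is a unit vector $v\in\cD(\cA)$ with
\[
\|T(i\omega)v\|\lesssim\Lambda^{-m},\qquad\|\cA v\|\lesssim\Lambda .
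\]

\emph{Step 3.} Let $\rho_\omega(t)=\int_t^\infty e^{i\omega(t-s)}\nu'(s)\,ds$. The Riemann--Lebesgue lemma and dominated convergence give $\|\rho_\omega\|_1\to0$ as $|\omega|\to\infty$. Since $\cL\rho_\omega(\lambda)=(Z(i\omega)-Z(\lambda))/(\lambda-i\omega)$, a comparison of Laplace transforms shows that
\[
e^{i\omega t}v=S(t)v+\int_0^tS(t-s)\big(e^{i\omega s}T(i\omega)v-\rho_\omega(s)v\big)\,ds .
\]
Let $\Pi$ be the orthogonal projection onto $\ker\cA$. Then $i\omega\Pi v=\Pi(T(i\omega)-Z(i\omega))v$, so $\|\Pi v\|\lesssim1/\Lambda$. Thus $U_0=v-\Pi v\in\cH_0$ satisfies $\|U_0\|_{\cD(\cA)}\lesssim\Lambda$ and
\[
\|S(t)U_0\|\ge1-Ct\Lambda^{-m}-\|\rho_\omega\|_1-C/\Lambda .
\]
For $\Lambda=C_1t^{1/m}$ with $C_1$ large, the right-hand side exceeds $1/2$.
\end{proof}

\begin{lem}\label{l:tail}
In a passive scalar medium with $\theta_H=0$ and $t^p\theta_E'(t)\to c\ne0$ as $t\to\infty$, we have $\limsup_{t\to\infty}t^pN(t)>0$.
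\end{lem}

\begin{proof}
Let $\kappa=\kappa_1$ and $(e,h)^\top=S_\kappa(t)(0,1)^\top$. By \eqref{mild},
\[
e+\theta_E*e=\kappa\int_0^th,\qquad h+\kappa\int_0^te=1 .
\]
Suppose that $e$ and $h$ are $o(t^{-p})$. The second equation gives $\int_0^\infty e=1/\kappa$. The function $g=\theta_E(\cdot+1)-\theta_E$ is integrable and $t^pg(t)\to c$. Subtracting the first equation at times $t+1$ and $t$ gives $(g*e)(t)=o(t^{-p})$. But $t^p(g*e)(t)\to c/\kappa$ by \eqref{convlim}.
\end{proof}

It remains to construct the echoes. For $m>0$ let $\gamma(\omega)=(1+\omega^2)^{-m/2}$. The Bessel kernel $\check\gamma$ is even, integrable, continuous away from $0$ and exponentially decaying \cite[Chapter V]{Stein}. The restriction $k_0$ of $2\check\gamma$ to $(0,\infty)$ satisfies $\Re\hat k_0=\gamma$.

Let $k$ be real, continuous and integrable on $(0,\infty)$, with $k(t)=O(t^{-p})$ at infinity and $\Re\hat k\ge\gamma/2$. The \emph{medium of $k$} is the regular scalar medium with $\theta_E(t)=\int_0^tk$ and $\theta_H=0$. It satisfies \eqref{pass} and \eqref{diss}. Let $e_{k,\kappa}$ be the upper left entry of its matrix $S_\kappa$, so that
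\begin{equation}\label{entry}
\cL e_{k,\kappa}(\lambda)=\big(\lambda+\kappa^2/\lambda+\cL k(\lambda)\big)^{-1}.
\end{equation}
We shall use the Rudin--Shapiro signs \cite{Rudin}: if $n$ is a power of $2$, there are $\epsilon_j=\pm1$ such that $|\sum_{j=0}^{n-1}\epsilon_je^{ijx}|\le\sqrt{2n}$ for all real $x$.

\begin{lem}\label{l:echo}
Let $1<p<2$ and $m>0$. There is $c=c(p,m)>0$ with the following property. Let $k-k_0\in C_c^\infty(0,\infty)$ be real, with $\Re\hat k\ge3\gamma/4$. For every sufficiently large $\kappa\in\{\kappa_1,\kappa_2,\dots\}$ there are a number $\tau$ with $1\le\tau\kappa^{-3m/(2p-1)}<2$ and a real $w\in C_c^\infty(\tau,3\tau)$ such that
\begin{equation}\label{wprop}
|w|\le\tau^{-p},\qquad|\hat w(\omega)|\le\frac{\gamma(\omega)}{16\,(1+||\omega|-\kappa|)^2},\qquad|e_{k+w,\kappa}(4\tau)|\ge c .
\end{equation}
\end{lem}

\begin{proof}
The implicit constants below depend only on $p$ and $m$. How large $\kappa$ has to be may also depend on $k$ and on the parameter $\ell$ introduced in Step 2.

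\emph{Step 1: the resonance.} Let $u=\hat e_{k,\kappa}$, so that $1/u(\omega)=i(\omega-\kappa^2/\omega)+\hat k(\omega)$. On $[\kappa-2,\kappa+2]$, as $\kappa\to\infty$, the function $\hat k$ and its derivative tend to $0$, and $\Re\hat k=(1+o(1))\kappa^{-m}$. Hence there is $\omega_*$ with $|\omega_*-\kappa|<1/2$ at which $\delta=1/u(\omega_*)$ is real, and $\delta=(1+o(1))\kappa^{-m}$.

For $|\omega-\omega_*|\le1$ we have $|u|\le2/\delta$ and $|1/u-\delta|\le3|\omega-\omega_*|$. For the other $\omega>0$ we have $|\omega-\kappa^2/\omega|\ge|\omega-\kappa|\ge1/2$. Since $\hat k$ is bounded and tends to $0$ at infinity, $|u|\le4$ there. Put $s(\omega)=||\omega|-\omega_*|$. Using $u(-\omega)=\overline{u(\omega)}$, we conclude that
\begin{equation}\label{ubounds}
|u(\omega)|\le2/\delta,\qquad|\delta^3u(\omega)^3-1|\lesssim s(\omega)/\delta\qquad(\omega\in\R).
\end{equation}

\emph{Step 2: the perturbation.} Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. Let $\ell\ge1$ and $0<\eta\le1$ be parameters, and put $L=\ell/\delta$. As $3/(2p-1)>1$, for large $\kappa$ there is a power of two $n$ such that $\tau=nL$ lies in the required range. Then $\tau^{1-2p}\asymp\delta^3$. Define
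\[
w(2\tau+t)=\eta\,\tau^{-p}\cos(\omega_*t)\sum_{j=0}^{n-1}\epsilon_j\psi(|t|/L-j).
\]
This is even in $t$, so $\hat w(\omega)=e^{-2i\tau\omega}v(\omega)$ with $v$ real. The Rudin--Shapiro bound and the decay of $\hat\psi$ give
\begin{equation}\label{vbound}
|v|\lesssim\eta\,\tau^{-p}\sqrt n\,L\,(1+Ls)^{-m-2}\lesssim\eta\sqrt\ell\,\delta\,(1+Ls)^{-m-2}.
\end{equation}
Since $\omega_*L\to\infty$, we have $\int v^2=2\pi\|w\|_2^2\asymp\eta^2\tau^{1-2p}\asymp\eta^2\delta^3$. On the other hand, \eqref{vbound} gives $\delta^{-1}\int sv^2\lesssim\eta^2\delta^3/\ell$. By \eqref{ubounds} we can therefore fix $\ell=\ell(p,m)$ so large that
\begin{equation}\label{mainterm}
\Big|\int u^3v^2\,d\omega\Big|\gtrsim\eta^2,\qquad\int|u|^3v^2\,d\omega\lesssim\eta^2 .
\end{equation}
We have $L\ge1$ and $\delta\lesssim\gamma(\omega)(1+s(\omega))^m$. So for small $\eta$, \eqref{vbound} implies the second inequality in \eqref{wprop}; the first is clear. Moreover $|u\hat w|\lesssim\eta$.

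\emph{Step 3: the echo.} By \eqref{entry}, the Fourier transform of $e_{k\pm w,\kappa}$ is $u/(1\pm u\hat w)$. The functions $e_{k\pm w,\kappa}$ and $e_{k,\kappa}$ are integrable by \eqref{modeest}. Since $e^{4i\tau\omega}\hat w^2=v^2$, Fourier inversion gives
\[
(e_{k+w,\kappa}+e_{k-w,\kappa}-2e_{k,\kappa})(4\tau)=\frac1\pi\int\frac{u^3v^2}{1-u^2\hat w^2}\,d\omega .
\]
By \eqref{mainterm}, the modulus of the right-hand side is at least $c_1\eta^2-C\eta^4$. Fix a small $\eta=\eta(p,m)$. Then one of the functions $w$, $-w$ and $0$ satisfies all of \eqref{wprop}.
\end{proof}

\begin{thm}\label{t:exact}
Fix $\Omega$, $\varepsilon$, $\mu$, $p>1$ and $m\ge0$, and let $r=r(p,m)$ be given by \eqref{rpm}. Consider the regular scalar media with kernels in $K_p$ that satisfy \eqref{pass} and \eqref{diss}.
\begin{enumerate}
\item[(i)] If $p\ne2$, each of them satisfies $N(t)=O(t^{-r})$. If $p=2$, each satisfies $N(t)=O(t^{-r'})$ for every $r'<r$.
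\item[(ii)] At least one of them satisfies $\limsup_{t\to\infty}t^rN(t)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $(2p-1)/3\ge1$ exactly when $p\ge2$. Part (i) follows from Theorems~\ref{t:general} and~\ref{t:scalar}, and from the inclusion $K_2\subset K_{p'}$ for $p'<2$.

We prove (ii). If $r=p$, take $\theta_H=0$ and $\theta_E'(t)=(1+t)^{-p}$, with $\theta_E(0)$ so large that $d_E\ge1$, and apply Lemma~\ref{l:tail}. If $r=1/m$, apply Theorem~\ref{t:lower} to the medium of $k_0$, whose kernels lie in every class $K_p$.

In the remaining case, $m>0$, $p<2$ and $r=(2p-1)/(3m)$. Starting from $k_0$, apply Lemma~\ref{l:echo} repeatedly. This gives frequencies $\kappa^{(j)}$, times $\tau_j$ and kernels $k_j=k_{j-1}+w_j$, which we choose so that $\kappa^{(j+1)}\ge\kappa^{(j)}+1$ and $\tau_{j+1}>4\tau_j$. The construction can be continued indefinitely, because
\[
\sum_j|\hat w_j|\le\frac\gamma{16}\cdot2\sum_{l\ge1}l^{-2}\le\frac\gamma4 .
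\]
The supports of the $w_j$ are disjoint. So $k=k_0+\sum_jw_j$ is $O(t^{-p})$ at infinity, and $3\gamma/4\le\Re\hat k\le5\gamma/4$.

On each plane, \eqref{mild} is a finite-dimensional Volterra equation. Its solution on $[0,4\tau_j]$ depends only on the restriction of $k$ to that interval, where $k=k_j$. Hence $|e_{k,\kappa^{(j)}}(4\tau_j)|\ge c$. In the medium of $k$ we obtain
\[
N(4\tau_j)\gtrsim1/\kappa^{(j)}\asymp\tau_j^{-(2p-1)/(3m)} .\qedhere
\]
\end{proof}

\section{Some illustrative examples}\label{s:ex}

In all the examples $\nu_H=0$.

\subsection{Heterogeneous Lorentz and Drude media}

Let
\[
\cL\nu_E(\lambda,x)=\frac{b(x)}{\lambda^2+\alpha(x)\lambda+\omega_0(x)^2}.
\]
Here $b$ is a bounded, measurable, symmetric and uniformly positive definite matrix. The functions $\alpha$ and $\omega_0$ are measurable and lie between two positive constants; we also allow $\omega_0\equiv0$, which is the Drude law. The medium is regular, $\nu'$ decays exponentially, and
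\[
\Re\big(i\omega\cL\nu_E(i\omega,x)\big)=\frac{\alpha\,\omega^2}{(\omega_0^2-\omega^2)^2+\alpha^2\omega^2}\,b .
\]
Theorems~\ref{t:general} and~\ref{t:lower} apply with $m=2$ and give $N(t)\asymp t^{-1/2}$ for all $t\ge1$. For earlier results on these laws see \cite{N12,NP,CJR2}.

\subsection{Cole--Cole media}

Let $\varepsilon=\mu=1$, $0<\alpha<1$ and $\nu_E=b(x)\theta(t)$, where $b$ is a measurable function between two positive constants and $\cL\theta=(1+\lambda^\alpha)^{-1}$. One has \cite{GMM}
\[
\theta(t)=\frac1\pi\int_0^\infty\frac{e^{-st}s^\alpha\sin\pi\alpha}{1+2s^\alpha\cos\pi\alpha+s^{2\alpha}}\,ds .
\]
So $\int t|\theta'|=\int\theta=1$, and both $t^{1+\alpha}\theta(t)$ and $t^{2+\alpha}\theta'(t)$ have nonzero limits at infinity. This kernel is unbounded at $0$ and has an algebraic tail, so \cite{NP} does not cover it. Since
\[
\Re\big(i\omega\cL\theta(i\omega)\big)=\frac{|\omega|^{1+\alpha}\sin(\pi\alpha/2)}{|1+(i\omega)^\alpha|^2},
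\]
Theorem~\ref{t:general}(i) applies with $p=2+\alpha$. For $U_0\in\cH_0$ it gives
\[
\|S(t)U_0\|\lesssim
\begin{cases}t^{-2-\alpha}\|U_0\|&\text{if $b$ is constant,}\\ t^{-1-\alpha}\|U_0\|&\text{in general.}\end{cases}
\]
The first exponent is optimal by Lemma~\ref{l:tail}. We show that the second is optimal for \emph{every} smooth nonconstant $b$. Thus heterogeneity costs exactly one power of $t$, and $q$ cannot be replaced by $p$ in Theorem~\ref{t:general}.

Choose $\varphi\in C_c^\infty(\Omega)^3$ such that $v=(1+b)^{-1}\curl\varphi$ satisfies
\[
\ddiv(bv)=\nabla\Big(\frac b{1+b}\Big)\cdot\curl\varphi\not\equiv0,
\]
and let $U_0=\cA(v,0)\in\cH_0\cap\cD(\cA)$. By \eqref{deftilde}, $\tilde T(0)(v,0)=U_0+Q(\curl\varphi,0)=U_0$. Hence \eqref{tildeT} gives $\int_0^\infty E\,dt=v$. By \eqref{mild}, $\ddiv(E+b\,\theta*E)=0$ at all times. If $\|E(t)\|$ were $o(t^{-1-\alpha})$, we could multiply this identity by $t^{1+\alpha}$ and pass to the limit with \eqref{convlim}. This would give $\ddiv(bv)=0$, a contradiction.

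\subsection{A dispersive inclusion}

Let $\nu_E\in K_p$, $p>2$, be regular, tend to $0$ at infinity, satisfy \eqref{q}, and vanish outside a measurable set $O\subset\Omega$ with $|\Omega\setminus O|>0$. (A Drude law in contact with vacuum is studied in \cite{N18}.) Assume that
\[
\Re(Z(i\omega)U,U)\ge d_O(\omega)\|E\|_{L^2(O)}^2,
\]
where $d_O$ is continuous and has the properties required of $d$ in \eqref{diss}. Assume also that
\[
\|U\|\lesssim\|(i\omega+\cA)U\|+\|E\|_{L^2(O)}\qquad(U\in\cH_0\cap\cD(\cA),\ \omega\in\R).
\]
This holds whenever the system without memory is exactly observable on $\cH_0$ through $E|_O$, see \cite{Miller}.

The projection of $U$ onto $\ker\cA$ has norm at most $\|(i\omega+\cA)U\|/|\omega|$. So for $|\omega|\ge a>0$ the last estimate extends to all of $\cD(\cA)$. Since $\|Z(i\omega)U\|\lesssim\|E\|_{L^2(O)}$, we get
\[
\|U\|\lesssim\|T(i\omega)U\|+\big(d_O(\omega)^{-1}\|T(i\omega)U\|\,\|U\|\big)^{1/2}.
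\]
This implies \eqref{res}. By Remark~\ref{r:abstract}, the conclusions of Theorem~\ref{t:general} hold for the inclusion.

\appendix
\section{Some properties of Laplace transforms and convolutions}

\begin{lem}\label{l:Z}
Let $\nu_E,\nu_H\in K_p$, $p>1$. Then
\begin{equation}\label{Zformula}
Z(\lambda)=\sigma+\int_0^\infty(e^{-\lambda t}-1)\nu'(t)\,dt .
\end{equation}
On $\Re\lambda\ge0$ the function $Z$ is continuous and is $o(|\lambda|)$ at infinity, and \eqref{pass} implies $\Re Z(\lambda)\ge0$. In a regular medium $Z=\nu(0)+\cL\nu'$ is bounded.

If $p>2$, then $Z'=-\cL(t\nu')$ is bounded on $\Re\lambda\ge0$. On the imaginary axis it tends to $0$ at infinity and is uniformly H\"older continuous of every order $\beta<\min\{1,p-2\}$.
\end{lem}

\begin{proof}
We have $\nu(t)=\sigma-\int_t^\infty\nu'$. By \eqref{Kp} and Fubini's theorem, $\nu$ is integrable near $0$ and \eqref{Zformula} holds. Continuity and the growth bound follow by dominated convergence from $|e^{-\lambda t}-1|\le\min\{2,|\lambda|t\}$.

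Under \eqref{pass}, the function $\exp(-(Z(\lambda)x,x))$ is bounded by $1$ on the imaginary axis and by $e^{o(|\lambda|)}$ in the half-plane. By the Phragm\'en--Lindel\"of principle it is bounded by $1$ there. The formula for regular media is a rewriting of \eqref{Zformula}. The assertions on $Z'$ follow from $\int(t+t^{1+\beta})\|\nu'(t)\|\,dt<\infty$ and the Riemann--Lebesgue lemma.
\end{proof}

We also use two facts about functions on $\R$ with integrable norm. First,
\begin{equation}\label{conv}
(f_1*\dots*f_n)^\sharp(t)\le\sum_{j=1}^nf_j^\sharp(t/n)\prod_{l\ne j}\|f_l\|_1,
\end{equation}
because $|s_1+\dots+s_n|\ge t$ forces $|s_j|\ge t/n$ for some $j$. Second, suppose that $f$ and $g$ vanish near $-\infty$, and that $t^qf(t)\to c$ and $t^qg(t)\to0$ as $t\to\infty$. Splitting the convolution integral at $t/2$ and using dominated convergence gives
\begin{equation}\label{convlim}
t^q(f*g)(t)\longrightarrow c\int_\R g .
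\end{equation}

\end{document}
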